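\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Des}{\mathit{Des}}
\newcommand{\inv}{\mathit{inv}}
\newcommand{\maj}{\mathit{maj}}
\newcommand{\fmaj}{\mathit{fmaj}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\ra}{\mathsf{a}}
\newcommand{\rd}{\mathsf{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}

\title{Unimodality over Descent Classes\\ of the Symmetric and Hyperoctahedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Theorems of Sylvester and Stanley show that length has a symmetric, unimodal distribution on the permutations, or signed permutations, whose descent set lies inside a given set. Prescribing the descent set exactly destroys the symmetry. Adin, Brenti and Roichman observed that unimodality survives in $B_n$ for $n\le5$. We prove that it holds on every descent class of $S_n$ and of $B_n$ for all sufficiently large $n$. For every $n$, we show that the distribution is monotone on each side of an explicit window of width at most $n$. The same results follow for the major and flag major indices on inverse descent classes.
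\end{abstract}

\section{Introduction}

The distribution of the length function on a descent class is a basic object of permutation enumeration. Foata and Sch\"utzenberger~\cite{FS} showed that in $S_n$ it is also the distribution of the major index on the inverse class, that is, on the standard tableaux of a ribbon shape. The $q$-Euler numbers are the best known examples. Adin, Brenti and Roichman~\cite{ABR} extended the equi-distribution to the hyperoctahedral group $B_n$, using the flag major index, and refined it by the last digit. They then turned to the shape of these distributions.

If the descent set is only required to lie in a given set, the class is a parabolic quotient. Its distribution is symmetric and unimodal by Stanley's application of the hard Lefschetz theorem~\cite{St}, which extends Sylvester's theorem on $q$-binomial coefficients~\cite{Sy}. This covers Conjectures 5.1--5.3 of~\cite{ABR}. For an exactly prescribed descent set, unimodality was checked in~\cite[\S5.1]{ABR} for $n\le5$. Here the usual methods do not apply. The polynomials are neither symmetric nor log-concave in general, and they have no product formula. Descent classes are intervals of the weak order, but such intervals need not be unimodal~\cite{Stn}.

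\bigskip

We prove unimodality for all descent classes of $S_n$ and $B_n$ once $n$ is large, with or without a prescribed last digit. We do not compute the threshold, so finitely many groups remain undecided.

The proof has an exact part and an asymptotic part. A descent class is an upper set of one parabolic quotient and a lower set of another, and the two centers are at most $n$ apart. A Lefschetz property of the \emph{weak} order therefore gives monotonicity in both tails. In type $A$ this property is due to Gaetz and Gao~\cite{GG} and Gaetz and Tung~\cite{GT}. The same inequalities locate the mean. Combined with the FKG inequality, they yield a central limit theorem, which we sharpen enough to control second differences between the two centers. Our Fourier analysis is modelled on the treatment of $q$-multinomial coefficients by Canfield, Janson and Zeilberger~\cite{CJZ}. The split into normal and Irwin--Hall limits parallels the one found for straight shapes by Billey, Konvalinka and Swanson~\cite{BKS}.

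\bigskip

Section 2 fixes notation, Section 3 states the results, and Section 4 proves them. Section 5 collects open problems. The appendix (Section 6) proves the Lefschetz property needed in type $B$.

\section{Background and Notation}

\subsection{Notation}

We write $[n]=(1-q^n)/(1-q)$, and $\qb nk$ for the $q$-binomial coefficient. A subscript indicates a variable other than $q$. The coefficient of $q^k$ in $g$ is $[q^k]g$. Symmetric unimodal polynomials are understood to have nonnegative coefficients; they are closed under multiplication. The letters $C$ and $\eps$ denote positive constants that may change from line to line.

\subsection{The Symmetric and Hyperoctahedral Groups}

Our general reference is~\cite{BB}. Throughout, $W$ is $S_n$ (type $A$) or $B_n$ (type $B$). The Coxeter generators are indexed by \emph{edges}: $1,\dots,n-1$ in type $A$, and $0,\dots,n-1$ in type $B$. Edge $i$ joins positions $i$ and $i+1$. It belongs to $\Des(w)$ if $w(i)>w(i+1)$, where $w(0)=0$. The length is
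\[
\ell(w)=\inv(w)+\sum_{w(i)<0}|w(i)|,
\]
and $\fmaj(w)$ is $2\,\maj(w)$ plus the number of negative entries.

For a set $K$ of edges, let $W_K$ be the parabolic subgroup, $w_0(K)$ its longest element, and $N_K=\ell(w_0(K))$. Write $w_0$ and $N$ when $K$ consists of all edges. The quotient $W^K=\{w:\Des(w)\cap K=\emptyset\}$ has a symmetric unimodal length generating function $W^K(q)$~\cite{St}.

We order $W^K$ by the left weak order, whose covers are $w<sw$ with $\ell(sw)=\ell(w)+1$. Descent sets increase along this order.

\begin{thm}\label{t.lef}
Let $F$ be an upper set of $W^K$, with $F_k$ elements of length $k$. If $k\le l$ and $k+l\le N-N_K$, then $F_k\le F_l$.
\end{thm}

It suffices to have a linear operator $U$ that sends each element of $W^K$ to a combination of its upper covers, and whose power $U^{l-k}$ is injective on rank $k$ in this range. Such an operator preserves the span of $F$. In type $A$ it exists because the weak order on $W^K$ is Peck~\cite{GT} (see~\cite[Lemma 1.1]{St}). For type $B$ see Section~\ref{s.app}.

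\subsection{Descent Classes}

A \emph{pattern} is a pair $P=(I,J)$ of disjoint sets of edges. The remaining edges are \emph{free}. Following~\cite{BW}, its \emph{descent class} is
\[
D(P)=\{w\in W: I\subseteq\Des(w),\ J\cap\Des(w)=\emptyset\}.
\]
Ordinary descent classes are those with no free edge. Put
\[
\beta_P(q)=\sum_{w\in D(P)}q^{\ell(w)}=\sum_k d_kq^k,\qquad \delta_k=d_k-d_{k-1},
\]
and let $X_P$ be the length of a uniform element of $D(P)$. A \emph{violation} is a pair $k<l$ with $\delta_k<0<\delta_l$. Thus $\beta_P$ is unimodal if and only if there is no violation.

Cutting at some free edges splits $P$ into patterns $P_1,P_2,\dots$, of which only the first can have type $B$. If $K$ is the set of uncut edges, then
\begin{equation}\label{e.cut}
\beta_P=W^K(q)\prod_i\beta_{P_i}.
\end{equation}

A \emph{run} is a maximal set of consecutive edges all in $I$ or all in $J$. A \emph{corner} is a position $j$ such that one of the edges $j-1,j$ is in $I$ and the other is in $J$. It is a \emph{peak} if $j\in I$, and a \emph{valley} otherwise. If $P$ has no corner, then $\beta_P=q^{N_I}W^{I\cup J}(q)$.

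The map $w\mapsto w_0w$ interchanges $I$ and $J$ and reverses $\beta_P$. In type $A$, the map $w\mapsto w_0ww_0$ reflects the pattern and preserves $\beta_P$.

\section{Main Results}

Our principal result is the following.

\begin{thm}\label{t.main}
There is an $n_0$ such that, for every $n\ge n_0$ and every pattern $P$ of $S_n$ or $B_n$, the polynomial $\beta_P(q)$ is unimodal.
\end{thm}

The next theorem holds for all $n$. Let $I^\circ$ be the set of edges of $I$ not adjacent to an edge of $J$, and define $J^\circ$ likewise. Put
\[
c_-=\tfrac12(N+N_{I^\circ}-N_J),\qquad c_+=\tfrac12(N+N_I-N_{J^\circ}).
\]

\begin{thm}\label{t.window}
For every pattern, $0\le c_+-c_-\le n$ and $c_-\le\E X_P\le c_+$. Moreover, for $k\le l$,
\[
d_k\le d_l\ \text{ if }\ k+l\le2c_-,\qquad\quad d_k\ge d_l\ \text{ if }\ k+l\ge2c_+.
\]
\end{thm}

In particular, both members of a violation lie within $n+1$ of the mean. Theorem~\ref{t.main} also covers the polynomials examined in~\cite[\S5.1]{ABR}.

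\begin{cor}\label{c.abr}
Let $n>n_0$, $M\subseteq\{0,\dots,n-1\}$ and $1\le|i|\le n$. Then $\ell$ and $\fmaj$ have unimodal distributions on
\[
\{\sigma\in B_n:\Des(\sigma^{-1})=M\}\quad\text{and on}\quad\{\sigma\in B_n:\Des(\sigma^{-1})=M,\ \sigma(n)=i\}.
\]
The major index has a unimodal distribution on every inverse descent class of $S_n$.
\end{cor}

\section{Proofs}

\subsection{The Window}

\begin{proof}[Proof of Theorem~\ref{t.window}]
Let $K=I^\circ\cup J$. Since $W_K=W_{I^\circ}\times W_J$, the map $v\mapsto v\,w_0(I^\circ)$ is a bijection from $W^K$ onto $D(I^\circ,J)$. It raises length by $N_{I^\circ}$ and preserves covers. Descent sets increase along covers, so the preimage of $D(P)$ is an upper set. As $2N_{I^\circ}+N-N_K=2c_-$, Theorem~\ref{t.lef} gives the first inequality. The second follows by applying $w\mapsto w_0w$.

Taking $k+l=2c_-$ gives $\E(X_P-c_-)\ge0$, and similarly $\E X_P\le c_+$.

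Finally, $2(c_+-c_-)=(N_I-N_{I^\circ})+(N_J-N_{J^\circ})$. A run of $e$ edges loses only its edges at corners. It therefore contributes at most $2e-1$ to this sum, and the total is at most $2n$.
\end{proof}

\subsection{Long Runs}

In type $A$, the \emph{main run} is a run with the most positions, or a single position if all edges are free. In type $B$ it is the run containing edge $0$, and it is empty if that edge is free. Let $m$ be the number of positions in $\{1,\dots,n\}$ outside the main run. By symmetry we may, and do, assume that the main run lies in $J$. Set
\[
\nu=n,\quad G_j=\qb nj\quad(\text{type }A);\qquad\quad
\nu=2n,\quad G_j=\qb nj\prod_{i=n-j+1}^n(1+q^i)\quad(\text{type }B).
\]

Suppose $m<n/2$, and that $a$ positions precede the main run and $b$ follow it. In type $B$, $a=0$. If an edge bounding the run is in $I$, use the identity ``descent $=$ free $-$ ascent'' at that edge. The second term has a longer main run, and we repeat. By~\eqref{e.cut} we arrive at a signed sum of terms
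\[
G_{a'+b'}\qb{a'+b'}{a'}\beta_{L'}\beta_{R'}\qquad(a'\le a,\ b'\le b),
\]
where $L'$ and $R'$ are the restrictions of $P$ to the first $a'$ and the last $b'$ positions. Each pair $(a',b')$ occurs at most once. Hence
\begin{equation}\label{e.long}
\beta_P=\sum_{j=0}^m\gamma_jG_j,
\end{equation}
where the polynomials $\gamma_j$ depend only on the pattern outside the main run.

The leading one, $\gamma_m$, is the polynomial of the pattern on $m$ positions obtained by joining the two outer parts with a free edge. The absolute values of the coefficients of $\gamma_j$ sum to at most $(m-j+1)\gamma_m(1)$. Also $G_j(1)\le(2m/n)^{m-j}G_m(1)$.

\subsection{Two Lemmas}

For a polynomial $g$ and $\tau\ge0$, put
\[
\|g\|_\tau=\int_{\tau\le|\theta|\le\pi}\theta^2|g(e^{i\theta})|\,d\theta.
\]
Expanding the complete symmetric function $h_a(1,q,\dots,q^{n-a})$ in power sums gives
\begin{equation}\label{e.cyc}
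\qb na=\frac1{a!}\sum_{\rho\in S_a}\ \prod_{\text{cycles }Z\text{ of }\rho}[M]_{q^{|Z|}},\qquad M=n-a+1.
\end{equation}
Let $u(\theta)=[M]_{e^{i\theta}}/M$. For $1\le a\le n/2$ and $|\theta|\le\pi$ we have the elementary bounds
\begin{equation}\label{e.u}
|u(\theta)|\le\frac C{n|\theta|},\qquad 1-|u(\theta)|\ge\eps\min(1,n^2\theta^2).
\end{equation}

\begin{lem}\label{l.bin}
If $10\le a\le n/2$ and $0\le\tau\le1/n$, then
\[
\Big\|\qb na\Big\|_\tau\le C\binom na(n^2a)^{-3/2}e^{-\eps an^2\tau^2}.
\]
\end{lem}

\begin{proof}
Let $\psi(\theta)$ be the value of $\qb na/\binom na$ at $e^{i\theta}$. By~\eqref{e.cyc}, $|\psi|\le\E|u|^F$, where $F$ counts the fixed points of a permutation chosen with probability proportional to $M^{\text{number of cycles}}$.

By the Feller coupling~\cite{ABT}, the cycle lengths are distributed as the spacings between ones in $\xi_1\cdots\xi_a1$. Here the $\xi_i\in\{0,1\}$ are independent, and $\xi_i=1$ with probability $M/(M+i-1)$. Thus $F\ge\sum_{i\le a/2}\xi_{2i-1}\xi_{2i}$. These summands are independent, and each equals $1$ with probability at least $\max(1/4,\,1-2a/M)$. Therefore
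\[
|\psi|\le\min\Big(1-\tfrac14(1-|u|),\ |u|+2a/M\Big)^{\lfloor a/2\rfloor}.
\]
For $|\theta|\le1/n$, this and~\eqref{e.u} give $|\psi|\le e^{-\eps an^2\theta^2}$, which integrates to the required bound. For $|\theta|\ge1/n$ they give $|\psi|\le e^{-\eps a}(|u|+2a/M)^4$. This range contributes at most $Ca^4e^{-\eps a}n^{-3}$, which also suffices since $n\tau\le1$.
\end{proof}

The second lemma removes all corners at a small cost.

\begin{lem}\label{l.corner}
Let $P$ have fewer than $2^h$ corners. By freeing some edges incident to corners, one obtains a pattern $\tilde P$ without corners and a coupling with $\E|X_P-X_{\tilde P}|\le5nh$.
\end{lem}

\begin{proof}
Encode $w$ by $(e_1,\dots,e_n)$, where $e_j$ counts the numbers exceeding $w(j)$ among $w(1),\dots,w(j)$ in type $A$, and among $\pm w(1),\dots,\pm w(j)$ in type $B$. This identifies $W$ with a product of chains, with $0\le e_j<2n$ and $\ell(w)=\sum e_j$.

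Edge $j\ge1$ is a descent if and only if $g_j(e_{j+1})>e_j$. Here $g_j(x)=x$, except that in type $B$ we have $g_j(x)=x-1$ for $x>j$. Edge $0$ is a descent if and only if $e_1=1$. Since $g_j$ is nondecreasing, every descent class is a sublattice of the product of chains, and so is distributive.

Let $j$ be a corner, and let $P'$ be obtained by freeing edges $j-1$ and $j$. Under $P'$, the vector $e^*=(e_i)_{i\ne j}$ is uniform on a distributive lattice. Under $P$, its law is reweighted by the number of admissible values of $e_j$. This weight is an increasing function of $e^*$ at a peak, and a decreasing one at a valley.

The FKG inequality~\cite{FKG} says that increasing functions on a finite distributive lattice are nonnegatively correlated. So the two laws of $\sum_{i\ne j}e_i$ are stochastically ordered. They can therefore be coupled with expected distance equal to the difference of their means.

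The interval $[c_-,c_+]$ of $P'$ lies inside that of $P$. By Theorem~\ref{t.window}, $|\E X_P-\E X_{P'}|\le n$. The difference of means above is thus at most $3n$. Restoring $e_j$ gives a coupling with $\E|X_P-X_{P'}|\le5n$.

Now take $j$ to be a median corner. By~\eqref{e.cut}, $X_{P'}$ is a sum of three independent variables. Two of them belong to the patterns on either side of $j$, and the third does not depend on these patterns. Each side has fewer than $2^{h-1}$ corners, and together they have fewer than $n$ positions. Induction on $h$ completes the proof.
\end{proof}

\subsection{Patterns with $m\ge5$}

Let $f_m$ be the density of a sum of $m$ independent uniform variables on $[-\frac12,\frac12]$.

\begin{pro}\label{p.llt}
Consider a sequence of patterns of one type with $n\to\infty$, in which $m$ is either a constant $\ge5$ or tends to infinity. In the first case put $s=\nu$ and $f=f_m$. In the second case let $f$ be the standard normal density. Then, with a suitable $s\asymp n\sqrt m$ in the second case:
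\begin{enumerate}
\item[\rm(a)] $(X_P-\E X_P)/s$ converges in distribution to the law with density $f$;
\item[\rm(b)] $\displaystyle\lim_{T\to\infty}\ \limsup_{n\to\infty}\ s^3\,\|\beta_P\|_{T/s}\,/\beta_P(1)=0$.
\end{enumerate}
\end{pro}

\begin{proof}
{\bf Case 1: $m$ is constant.}
Expand each $\qb nj$ in~\eqref{e.long} by~\eqref{e.cyc}. Call the term with $j=m$ and $\rho$ the identity the \emph{principal} term. At $q=1$ it has order $n^m$, and all other terms are $O(n^{m-1})$. This gives (a). By~\eqref{e.u}, the principal term has $\|\cdot\|_{T/s}\le Cn^{m-3}T^{3-m}$.

Consider another term, in which $\rho$ has $r$ cycles and $F$ fixed points, and put $F'=\min(F,2)$. Use~\eqref{e.u} for $F'$ fixed points. For one further cycle $Z$, if there is one, use $\int|u(|Z|\theta)|\,d\theta\le C(\log n)/n$. The term then has
\[
\|\cdot\|_0\le C(1+n^{r-F'-1}\log n).
\]
We claim that $r-F'\le m-3$. If $F\ge2$, this holds because $r\le m-1$. If $F\le1$, then $r-F'\le\lfloor m/2\rfloor\le m-3$. So these terms contribute $o(n^{m-3})$, and (b) follows.

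\medskip\noindent
{\bf Case 2: $m\to\infty$, part (a).}
There are at most $m+2$ corners. Lemma~\ref{l.corner} gives $\tilde P$ with $\E|X_P-X_{\tilde P}|=O(n\log m)$. The parameter of $\tilde P$ satisfies $m\le\tilde m\le m+2$. Let $s^2$ be the variance of $X_{\tilde P}$.

Up to a power of $q$, the polynomial $\beta_{\tilde P}$ is a product of $\tilde m$ ratios $(1-q^{x})/(1-q^{y})$ with $1\le x,y\le2n$. Its $r$th cumulant is therefore $O(mn^r)$ for each $r\ge2$.

By~\eqref{e.cut}, $\beta_{\tilde P}$ is the product of a polynomial with nonnegative coefficients and one further factor. In type $B$ this factor is $\prod_{i>n-m}(1+q^i)$. In type $A$ it is some $\qb na$ with $\min(a,n-a)\ge m/3$, whose variance is $a(n-a)(n+1)/12$. In both types $s^2\ge\eps n^2m$.

Hence $s\asymp n\sqrt m$, and the normalized cumulants of order $r\ge3$ tend to zero. Since $n\log m=o(s)$, part (a) follows.

\medskip\noindent
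{\bf Case 3: $m\to\infty$ and $m\le\log^2n$, part (b).}
By~\eqref{e.long}, $\beta_P(1)\sim\gamma_m(1)G_m(1)$. Lemma~\ref{l.bin} bounds the contribution of $\gamma_mG_m$ to the ratio in (b) by $Ce^{-\eps T^2}$.

For the other terms, the lemma gives $\|G_j\|_0\le Cn^{-3}G_j(1)$ when $j\ge10$, and trivially $\|G_j\|_0\le CG_j(1)$ when $j<10$. They contribute at most
\[
Cs^3\big(mn^{-4}+m(2m/n)^{m-9}\big)=o(1).
\]

\medskip\noindent
{\bf Case 4: $m>\log^2n$, part (b).}
Call a subset of $D(P)$ \emph{good} if its length generating function is $\qb{n'}{a}$ times a polynomial with nonnegative coefficients, where $n/3\le n'\le n$ and $\min(a,n'-a)\ge m/10$. We shall partition $D(P)$ into good sets and a remainder of relative size at most $Cne^{-\eps m}=o(s^{-3})$. Lemma~\ref{l.bin} then gives (b).

We first choose an edge $i$ that is free or incident to a corner. In type $B$, take $i=n-m$. In type $A$, take $i=\lfloor n/2\rfloor$ if that edge is free. Otherwise, take one of the two edges bounding the run that contains it. One of these choices has $\min(i,n-i)\ge m/3$.

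Let $P'$ be $P$ with edge $i$ freed. Then $|D(P')|\le n|D(P)|$. Indeed, suppose $i$ is incident to a peak. Replace the entry at the peak by the largest value, keeping the relative order and the signs of the other entries (in type $B$, of their absolute values). This maps $D(P')$ into $D(P)$, at most $n$ to one. At a valley, which occurs only in type $A$, use the smallest value. It therefore suffices that the remainder has probability $O(e^{-\eps m})$ in $D(P')$.

In type $B$, fix the relative order of the entries and the number $k$ of negative entries. This determines the descent set, and the resulting set has generating function $\qb nk$ times a power of $q$. In $D(P')$, the number $k$ is binomial with parameters $m$ and $1/2$. So the set is good except with probability $O(e^{-\eps m})$.

In type $A$, call the values up to $h=\lfloor n/2\rfloor$ \emph{low} and the others \emph{high}. Fix the relative order of the first $i$ entries, the relative order of the last $n-i$ entries, and the number $a$ of low values among the first $i$ entries. What remains is a shuffle of the low values and an independent shuffle of the high values. Their generating functions are $\qb ha$ and $\qb{n-h}{i-a}$.

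The fixed data determine whether $w(i)$ and $w(i+1)$ are low or high. So the condition at edge $i$ involves at most one of the two shuffles, and the other contributes its full $q$-binomial factor. In $D(P')$ the number $a$ is hypergeometric. By Hoeffding's inequality~\cite{Ho}, the four numbers $a$, $h-a$, $i-a$, $n-h-i+a$ are all at least $m/10$, except with probability $O(e^{-\eps m})$.
\end{proof}

\begin{cor}\label{c.five}
Only finitely many patterns with $m\ge5$ have a violation.
\end{cor}

\begin{proof}
Otherwise we may pass to a sequence as in Proposition~\ref{p.llt}, all of whose members have violations. Let $x_k=(k-\E X_P)/s$, and apply Fourier inversion. Part (a) controls the range $|\theta|\le T/s$. Part (b) controls the rest, where also $|\theta|\le\theta^2s/T$. We obtain, uniformly in $k$,
\[
\frac{s^2\delta_k}{\beta_P(1)}=f'(x_k)+o(1),\qquad
\frac{s^3(\delta_{k+1}-\delta_k)}{\beta_P(1)}=f''(x_k)+o(1).
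\]
Now $f''$ is continuous, $f''(0)<0$, and $f'(x)$ has the sign of $-x$ for $0<|x|\le2$. For $f_m$ these facts follow inductively from $f_m'(x)=f_{m-1}(x+\frac12)-f_{m-1}(x-\frac12)$.

So for some $\eta>0$ and all large $n$, the sequence $\delta_k$ is positive for $-2\le x_k\le-\eta$, decreasing for $|x_k|\le2\eta$, and negative for $\eta\le x_k\le2$. By Theorem~\ref{t.window}, both members of a violation have $|x_k|\le2$. This is a contradiction.
\end{proof}

\subsection{Patterns with $m\le4$}

For these patterns the periodic parts of the coefficients are no longer negligible. There are finitely many possibilities outside the main run. We fix one and let $n\to\infty$.

Call a polynomial \emph{balanced} if it is a sum of two symmetric unimodal polynomials, possibly zero, whose centers differ by $1/2$. A balanced polynomial is unimodal. It remains balanced after multiplication by a symmetric unimodal polynomial.

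The \emph{core} of $P$ is the piece containing the main run after cutting at all free edges. Patterns of type $A$ on at most three positions have symmetric unimodal polynomials.

A pattern without free edges is \emph{one-sided} if its main run begins at position $1$. It is then described by the word $R\in\{\ra,\rd\}^{m-1}$ of ascents and descents at its last $m-1$ edges. Up to reflection, the other patterns without free edges have type $A$ and $a,b\ge1$.

\begin{lem}\label{l.two}
If $m\le2$ and $n$ is large, then $\beta_P$ is balanced.
\end{lem}

\begin{proof}
By~\eqref{e.cut} we may assume that there is no free edge. For $m=0$ and $m=1$ we get $1$ and $q[\nu-1]$. For $m=2$ and $R=\ra$ we get $G_2-1$, which is balanced because $G_2$ is symmetric unimodal with constant term $1$. For $R=\rd$ we get $q^3\qb{n-1}2$ in type $A$, and
\[
qG_2-q[2n-1]=q^3[2n][n-2]_{q^2}+q^{2n}
\]
in type $B$. Finally, $a=b=1$ gives $[n][n-1]-2[n]+1=q^2[n][n-3]+q^n$.
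\end{proof}

Now let $m\in\{3,4\}$. We have
\begin{equation}\label{e.G}
G_j=\prod_{i=0}^{j-1}\frac{1-q^{\nu-\omega i}}{1-q^{i+1}},\qquad\omega=\nu/n.
\end{equation}
Partial fractions in~\eqref{e.long} give
\[
\delta_k=\frac{\gamma_m(1)}{m!}\,\nu^{m-2}f_m'\Big(\frac k\nu-\frac m2\Big)+O(\nu^{m-3}).
\]
For $|x|\le5/4$, the value $f_m'(x)$ has the sign of $-x$ and absolute value at least $\eps|x|$. Also $\E X_P=m\nu/2+O(1)$. By Theorem~\ref{t.window}, both members of a violation lie in the \emph{central range} $k=m\nu/2+O(1)$.

We shall also use the polynomial $H(y)=\sum_jH_jy^j=(1-y^2)\qb n3_y$. Expanding its numerator gives
\begin{equation}\label{e.H}
H_j=\begin{cases}\lfloor j/3\rfloor+1,&0\le j\le n-3,\\ \lfloor j/3\rfloor-j+n-2,&n-2\le j\le2n-4.\end{cases}
\end{equation}
In the second range, $H_j-H_{j+1}\in\{0,1\}$. In type $B$,~\eqref{e.G} gives
\begin{equation}\label{e.B34}
(1-q)G_3=(1+q^3)H(q^2),\qquad (1-q)G_4=(1+q^3)(1-q^{2n-6})\qb n3_{q^2}.
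\end{equation}

\begin{lem}\label{l.three}
If $m=3$ and $n$ is large, there is no violation.
\end{lem}

\begin{proof}
If $P$ has a free edge, then $\beta_P$ is balanced by~\eqref{e.cut} and Lemma~\ref{l.two}. Assume it has none.

In the central range, $G_0$ and $G_1$ contribute nothing, and the coefficients of $-(1-q)G_2$ are $0$ or $1$. In type $B$ they equal $1$ exactly at the even exponents. Note that there is no violation if $\delta_l\le\delta_k+1$ for all central $k<l$.

\medskip\noindent
{\bf Case 1:} $R=\ra\ra$ or $\ra\rd$. Here $\gamma_2=0$, so in the central range $\beta_P$ agrees with the symmetric unimodal polynomial $\gamma_3G_3$.

\medskip\noindent
{\bf Case 2:} $R=\rd\ra$. The relevant terms are $q[2]G_3-G_2$. In type $A$, the coefficient of $q^k$ in $(1-q)q[2]G_3$ is $H_{k-1}$. In type $B$ it is $H_j+H_{j-2}$ for $k=2j+1$, and $H_j+H_{j-1}$ for $k=2j+2$. Both sequences are nonincreasing, so $\delta_l\le\delta_k+1$.

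\medskip\noindent
{\bf Case 3:} $R=\rd\rd$. In type $A$, $\beta_P=q^6\qb{n-1}3$. In type $B$ the relevant terms are $q^3G_3-qG_2$. They give $\delta_{2j+3}=H_j+1$ and $\delta_{2j+6}=H_j$, and again $\delta_l\le\delta_k+1$.

\medskip\noindent
{\bf Case 4:} $a=2$, $b=1$. If $I=\{2,n-1\}$, then $\beta_P=q[n-3]\qb n2-q[n-1]$, and we argue as in Case 1. If $I=\{1,2,n-1\}$, then
\[
q^{-3}\beta_P=[n]\qb{n-2}2-\qb{n-1}2.
\]
The coefficients of $(1-q^n)\qb{n-2}2$ are nonincreasing near the exponent $3n/2$, so we argue as in Case 2.
\end{proof}

\begin{lem}\label{l.four}
If $m=4$ and $n$ is large, there is no violation.
\end{lem}

\begin{proof}
Let $c_0$ be the center of $G_4$, namely $2n-8$ in type $A$ and $4n-11$ in type $B$. We have
\[
[q^k]\frac1{(1-q^2)(1-q^3)(1-q^4)}=\frac{(k+9/2)^2}{48}+(-1)^k\frac k{16}+O(1).
\]
Use~\eqref{e.G} for $j\le0$ and the symmetry of $G_4$ for $j>0$. For bounded $j$ this gives
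\[
[q^{c_0+j}](1-q)G_4=\frac\nu{24}\big(1-2j+3(-1)^j\big)+O(1).
\]
In the central range, the coefficients of $(1-q)G_3$ are $-\nu/6+O(1)$, and the lower terms of~\eqref{e.long} contribute $O(1)$. Write $\gamma_4=\sum g_iq^i$. Then $\delta_{c_0+j}=\nu v_j/24+O(1)$, where
\[
v_j=\sum_ig_i\big(1-2(j-i)+3(-1)^{j-i}\big)-4\gamma_3(1).
\]
In particular,
\[
v_j-v_{j+1}=2\gamma_4(1)+6(-1)^j\gamma_4(-1).
\]
If $\gamma_4(1)>3|\gamma_4(-1)|$, then $v$ is strictly decreasing and there is no violation. If equality holds, $v$ is nonincreasing, and a violation must consist of two consecutive indices at which $v$ vanishes.

Recall that $\gamma_4$ belongs to a pattern on four positions. If an outer edge of that pattern is free, then $\gamma_4(-1)=0$. If it is $\ra\rd\ra$ or $\rd\ra\rd$, then $\gamma_4(1)=5$ and $|\gamma_4(-1)|=1$. So we may assume that $\gamma_4$ is $1$, $[3]$ or $\qb42$, times a power of $q$.

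If $P$ has a free edge, its core now has $m\le2$ and all other pieces have symmetric unimodal polynomials. Hence $\beta_P$ is balanced. Assume there is no free edge, and let $c$ be the center of $\gamma_4G_4$. We list values of $v$ at the exponents $c+j$.

\medskip\noindent
{\bf Case 1:} $R\in\{\rd\ra\ra,\rd\rd\ra,\ra\ra\rd,\ra\rd\rd\}$. The values are $3(1-2j-(-1)^j)-4\gamma_3(1)$, and the first summand is a multiple of $12$. For the first two words, $\gamma_3(1)$ is $-1$ and $-2$, so $v$ never vanishes.

For the last two words, $\gamma_3=0$ and $v$ vanishes only at $j=0,1$. Here $\beta_P=\gamma_4G_4-\beta_{P''}$, where $P''$ has $m\le2$. By the formulas in Lemma~\ref{l.two}, the coefficients of $\beta_{P''}$ are nonincreasing near $c$. So $\delta_c\ge0$, and there is no violation.

\medskip\noindent
{\bf Case 2:} $a=b=2$. The values are $6(1-2j+(-1)^j)+12t$, where $t=|I\cap\{1,n-1\}|$. They can vanish only if $t=1$, and then exactly at $j=1,2$. By reflection, take $I=\{1,2,n-2\}$. Then
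\[
\beta_P=q^3\qb n2\qb{n-3}2-q^3\qb{n-1}2.
\]
The first term has center $2n-4=c+1$, and $q^3\qb{n-1}2$ is nonincreasing there. So $\delta_{c+1}\ge0$.

\medskip\noindent
{\bf Case 3:} $R=\ra\ra\ra$, or $R=\rd\rd\rd$ in type $A$. The polynomials are $G_4-1$ and $q^{10}\qb{n-1}4$, which are unimodal.

\medskip\noindent
{\bf Case 4:} $R=\rd\rd\rd$ in type $B$. Here $\beta_P=q^6G_4-q^3G_3+qG_2-G_1+1$ and $c=4n-5$. The values $5-2j+3(-1)^j$ are positive for $j\le0$ and negative for $j\ge5$. For $j=1,2,3,4$ they are $0,4,-4,0$. It suffices to show that $\delta_{4n-4}=\delta_{4n-1}=0$.

Only $G_4$ and $G_3$ contribute to these two differences. Let $t_j=[q^j]\qb n3$, so that $t_j=t_{3n-9-j}$. By~\eqref{e.B34},
\begin{align*}
\delta_{4n-4}&=(t_{2n-5}-t_{n-2})-H_{2n-5}=-H_{n-2}+H_{n-2}=0,\\
\delta_{4n-1}&=(t_{2n-5}-t_{n-2})-H_{2n-2}=-H_{n-2}+H_{n-5}.
\end{align*}
The last expression vanishes by~\eqref{e.H}.
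\end{proof}

Theorem~\ref{t.main} follows from Corollary~\ref{c.five} and Lemmas~\ref{l.two}--\ref{l.four}.

\begin{proof}[Proof of Corollary~\ref{c.abr}]
Put $w=\sigma^{-1}$, which has the same length as $\sigma$. The condition $\sigma(n)=i$ says that $w(|i|)=\pm n$, with the sign of $i$. If the set in question is nonempty, deleting this entry maps it bijectively onto a descent class of $B_{n-1}$. The merged edge, if there is one, is free, and length drops by a constant. This proves the statements about $\ell$.

Those about $\fmaj$ follow from~\cite[Theorem 3.2]{ABR} by inclusion-exclusion. The one about $\maj$ follows from~\cite{FS}.
\end{proof}

\section{Final Remarks}

\subsection{Open Problems}

Corollary~\ref{c.five} was proved by a compactness argument, which gives no value of $n_0$.

\begin{prb}
Does Theorem~\ref{t.main} hold for every $n$?
\end{prb}

By Theorem~\ref{t.window}, only about $n$ differences of each polynomial need to be examined. There is little room to spare. In Case 4 of Lemma~\ref{l.four} the central differences have signs $+,0,+,-,0,-$, and a change of one unit in the wrong direction at either zero would create a violation.

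\begin{prb}
Extend Theorem~\ref{t.main} to the other finite Coxeter groups.
\end{prb}

\section{Appendix}\label{s.app}

We prove Theorem~\ref{t.lef} for $W=B_n$. The idea of realizing the weak order by a derivative of Schubert polynomials is due, in type $A$, to Hamaker, Pechenik, Speyer and Weigandt~\cite{HPSW}. The variety below is modelled on Zelevinsky's resolutions~\cite{Z}.

\subsection{Schubert Polynomials}

Let $a_0<\dots<a_{r-1}$ be the edges outside $K$, and put $a_r=n$. For $1\le b\le r$, \emph{block} $b$ consists of the indices $i$ with $a_{b-1}<i\le a_b$. Put $k_b=a_b-a_{b-1}$ and $\mu_b=a_{b-1}+a_b$. For $i$ in block $b$, write $\mu(i)=\mu_b$ and
\[
\Theta_i(t)=Q(t)\prod_{j\le a_{b-1}}(1+z_jt),\qquad Q(t)=\exp\Big(2\sum_{j\text{ odd}}p_jt^j/j\Big).
\]
For an integer vector $\alpha=(\alpha_i)_{a_0<i\le n}$, define
\[
Q_\alpha=[t^\alpha]\ \Pi\prod_i\Theta_i(t_i),\qquad\Pi=\prod_{i<j}\frac{1-t_i/t_j}{1+t_i/t_j},
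\]
where $\Pi$ is expanded in powers of the ratios $t_i/t_j$ with $i<j$.

Let $\CC_w(p;z;y)$ be the type $C$ double Schubert polynomials~\cite{IMN}, with the signs of~\cite{AF1}. Let $\CC_w(p;z)=\CC_w(p;z;0)$ be the Billey--Haiman polynomials~\cite{BH}. We use three known facts.

\begin{enumerate}
\item[(S1)] The $\CC_w(p;z)$ are linearly independent and homogeneous of degree $\ell(w)$, where $\deg p_j=j$. For each generator $s$ we have $\CC_s(p;0)=2p_1$.

\item[(S2)] We have $\CC_w(p+p';z;y)=\sum\CC_{u^{-1}}(p';y)\,\CC_v(p;z)$, summed over all $w=uv$ with $\ell(w)=\ell(u)+\ell(v)$. This follows from the expansions in Stanley symmetric functions in~\cite{BH} and~\cite[Corollary 8.10]{IMN}.

\item[(S3)] Let $w^K$ be the longest element of $W^K$, and let $\lambda_i=a_{b-1}+i$ for $i$ in block $b$. Then $\CC_{w^K}(p;z;y)$ is obtained from $Q_\lambda$ by multiplying each $\Theta_i(t)$ by $\prod_{j\le a_{b-1}}(1+y_jt)$. This is the Pfaffian formula~\cite[Theorem 1]{AF1} for the vexillary element $w^K$, in the raising operator form of~\cite{AF2}.
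\end{enumerate}

Put $\nabla=\frac12\partial/\partial p_1$. By (S1) and (S2),
\[
\nabla\CC_w(p;z)=\sum_{\ell(sw)<\ell(w)}\CC_{sw}(p;z).
\]
Let $\mathcal M$ be the $\mathbb Q$-span of the $\CC_v(p;z)$ with $v\in W^K$, graded by length. The transpose of $\nabla$ on $\mathcal M$ sends each $v$ to the sum of its upper covers in $W^K$. It therefore suffices to prove that
\begin{equation}\label{e.onto}
\nabla^{l-k}:\mathcal M_l\to\mathcal M_k\ \text{ is onto whenever }k\le l\text{ and }k+l\le N-N_K.
\end{equation}

\subsection{A Tower of Projective Bundles}

Choose nested nondegenerate complex quadratic spaces $E_i$ of dimension $2\mu(i)+2$ for $a_0<i\le n$, and put $E_{a_0}=0$. Let $F_i$ be a maximal isotropic subspace of the orthogonal complement of $E_{i-1}$ in $E_i$.

Let $Y$ be the variety of sequences $(V_i)$ with $V_{a_0}=0$, in which $V_i\subset E_i$ is maximal isotropic and meets $V_i^+=V_{i-1}\oplus F_i$ in a hyperplane. Each hyperplane of $V_i^+$ lies in exactly one other maximal isotropic subspace. So $Y$ is a tower of projective bundles with fibers of dimension $\mu(i)$.

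Put $t_i=c_1(V_i^+/(V_i\cap V_i^+))$. This line bundle is dual to $V_i/(V_i\cap V_i^+)$, so
\[
c(V_i^*)=\prod_{j\le i}\frac{1+t_j}{1-t_j}.
\]
Hence $x=\sum t_i=\frac12c_1(V_n^*)$ is the pullback of an ample class under the map $\varphi:(V_i)\mapsto V_n$ to a Grassmannian. The projective bundle formula gives $\int_Yg(t)=[t^\mu]\,g\,\Pi$, where $t^\mu=\prod t_i^{\mu(i)}$.

Define $\Psi(g)=\int_Yg\prod_i\Theta_i(t_i)$ for $g\in H^*(Y;\mathbb Q)$. Then
\[
\Psi(t^{\mu-\alpha})=Q_\alpha\quad(\alpha\le\mu),\qquad\nabla\Psi(g)=\Psi(xg),
\]
and $\Psi$ maps $H^{2i}(Y)$ to degree $\dim Y-i$.

\begin{lem}\label{l.image}
The image of $\Psi$ is $\mathcal M$.
\end{lem}

\begin{proof}
Since $\lambda\le\mu$, (S3) expresses $\CC_{w^K}(p+p';z;y)$ as a combination of the $Q_\alpha$ with $\alpha\le\mu$, with coefficients in $\mathbb Q[p',y]$. The set $W^K$ is the weak interval below $w^K$~\cite{BW}. By (S2) and the independence in (S1), $\mathcal M$ is contained in the image. It remains to bound the dimension of the image by $|W^K|$.

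By the projective bundle theorem, the image is spanned by the $Q_\alpha$ with $0\le\alpha\le\mu$. Let $i$ and $i+1$ lie in the same block $b$. Let $\alpha'$ be $\alpha$ with these two entries interchanged, and let $\hat\alpha$ be $\alpha$ with both deleted. Use the formal identity
\[
\frac{1-\xi}{1+\xi}+\frac{1-\xi^{-1}}{1+\xi^{-1}}=2\sum_{j\in\mathbb Z}(-\xi)^j,\qquad\xi=t_i/t_{i+1},
\]
where the two fractions are expanded in $\xi$ and $\xi^{-1}$ respectively. Its right side has the effect of setting $t_{i+1}=-t_i$. All other factors of $\Pi$ involving these two variables then cancel, and $Q(t)Q(-t)=1$. Thus
\[
Q_\alpha+Q_{\alpha'}=\pm2\,Q_{\hat\alpha}\cdot[t^{\alpha_i+\alpha_{i+1}}]\prod_{j\le a_{b-1}}(1-z_j^2t^2).
\]
The last product has $a_{b-1}+1$ nonzero coefficients.

Repeated use of this relation gives a spanning set indexed by the following choices in each block: a multiset of $j$ of these coefficients, and a strictly increasing sequence of length $k_b-2j$ in $\{0,\dots,\mu_b\}$. The number of choices in block $b$ is
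\[
\sum_j\binom{a_{b-1}+j}j\binom{\mu_b+1}{k_b-2j}
=[t^{k_b}]\frac{(1+t)^{a_b}}{(1-t)^{a_{b-1}+1}}=2^{k_b}\binom{a_b}{k_b}.
\]
The product of these numbers is $|W^K|$.
\end{proof}

\begin{lem}\label{l.defect}
Let $\rho=\sum_b\binom{k_b}2$. Then $\dim(Y\times_\varphi Y)\le\dim Y+\rho$.
\end{lem}

\begin{proof}
Build two sequences $(V_i)$ and $(V_i')$ by choosing $V_i$ and $V_i'$ alternately. Track the codimension $d$ of the intersection of the two current subspaces. Adding $F_i$ to both does not change $d$.

A choice of hyperplane lowers $d$ by one if it contains the current intersection, and such choices form a space of dimension $d-1$. Any other choice raises $d$ by one, and in block $b$ these form a space of dimension $\mu_b$. So the fiber product is a union of strata indexed by paths of $d$ from $0$ to $0$.

Let $2h_b$ be the value of $d$ at the end of block $b$, so that $h_0=h_r=0$. Block $b$ has $k_b+h_b-h_{b-1}$ rises. Its falls contribute the most when they come last. It therefore contributes at most
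\[
(k_b+h_b-h_{b-1})\mu_b+\binom{k_b+h_{b-1}+h_b}2-\binom{2h_b}2
\]
to the dimension of the stratum. Summing over $b$ gives
\[
\dim Y+\rho+\sum_{b<r}h_b(\mu_b-\mu_{b+1}+k_b+k_{b+1})
+\sum_b\left(\binom{h_{b-1}+h_b}2-\binom{2h_b}2\right).
\]
The first sum vanishes because $\mu_{b+1}-\mu_b=k_b+k_{b+1}$. The second is at most zero by convexity.
\end{proof}

We now apply the hard Lefschetz theorem for perverse cohomology groups of de Cataldo and Migliorini~\cite[\S2.1]{dCM}. Let $\varphi$ be a morphism from a smooth projective variety $Y$ of dimension $D$ to a projective variety, with $\dim(Y\times_\varphi Y)\le D+\rho$. Let $x$ be the pullback of an ample class. Their theorem provides an $x$-stable filtration of $H^*(Y)$ with graded pieces $H_b^*$, $|b|\le\rho$, such that
\[
x^j:H_b^{D+b-j}\to H_b^{D+b+j}
\]
is bijective for all $j\ge0$. Consequently $x^j:H^{2i}(Y)\to H^{2i+2j}(Y)$ is onto whenever $2i+j\ge D+\rho$.

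In our case,
\[
D-\rho=\sum_bk_b\mu_b-\rho=n^2-a_0^2-\rho=N-N_K.
\]
Take $i=D-l$ and $j=l-k$. The condition $2i+j\ge D+\rho$ becomes $k+l\le N-N_K$. By Lemmas~\ref{l.image} and~\ref{l.defect}, this proves~\eqref{e.onto}, and with it Theorem~\ref{t.lef}. \qed

\end{document}
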